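\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Special Lagrangian singularities with prescribed exponent]{Singular solutions of the special Lagrangian equation with prescribed H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper constructs viscosity solutions of the special Lagrangian equation, in dimension $n\geq5$ and for phases $|\Theta|<(n-4)\pi/2$, that are $C^{1,\alpha}$ and no better, where $\alpha$ is any real number in $(0,1/100]$. The exponents in $(0,1)$ known so far were reciprocals of odd integers, and D. Wang and Y. Yuan asked whether other exponents, in particular irrational ones, can occur. For rational $\alpha$ the solution has a single singular point. For irrational $\alpha$ the exponent is approached along a sequence of singular points. It cannot be attained at a point where the gradient graph is analytic, and the graphs of all our examples are analytic.
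\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper is concerned with the exact H\"older regularity of the gradient of singular viscosity solutions to the special Lagrangian equation
\begin{equation}\label{sle}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta\text{ in }\Omega\subset\R^n,
\end{equation}
where $\lambda_i(D^2u)$ are the eigenvalues of the Hessian and the phase $\Theta$ is a constant. R. Harvey and H.B. Lawson \cite{HL82} showed that the gradient graph $\Gamma_u=\{(x,Du(x))\}$ of a smooth solution is calibrated, hence area minimizing. They later solved the Dirichlet problem in the class of continuous functions for every phase \cite{HL09}.

When $|\Theta|\geq(n-2)\pi/2$ the level set $\{F=\Theta\}$ bounds a convex set \cite{CNS,Y06}, and viscosity solutions are analytic by the estimates in \cite{WaY,WY14}. For smaller phases convexity is lost, and so is regularity. N. Nadirashvili and S. Vl\u{a}du\c{t} \cite{NV} found solutions in $\R^3$ that are exactly $C^{1,1/3}$. D. Wang and Y. Yuan \cite{WY13} then obtained solutions that are $C^{1,\alpha}$ and no better for
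\begin{equation}\label{odd}
\alpha=\frac13,\ \frac15,\ \frac17,\ \dots
\end{equation}
Both ends of the H\"older scale have since been reached. C. Mooney and O. Savin \cite{MS} gave Lipschitz solutions that are not $C^1$, while A. Bhattacharya, G. Orriols and A. Skorobogatova \cite{BOS} built a singular special Lagrangian cone which is a Lipschitz graph, and thus a $C^{1,1}$ solution that is not $C^2$. We refer to \cite{FLW,LW} for recent work on gradient estimates, and to Z. Fan \cite{Fan} for the smoothness of $\Gamma_u$ when $u$ is a semiconvex $W^{2,1}$ solution in dimension three.

In the introduction of \cite{WY13}, Wang and Yuan asked whether \eqref{sle} has singular solutions with other exponents, and in particular with irrational exponents lying between the numbers \eqref{odd}. To our knowledge, no exponent in $(0,1)$ outside that list has been found. There is a structural reason for this. The graphs in \cite{NV,WY13} are analytic and have one vertical direction at the singular point, and these two properties force \eqref{odd}, see Proposition \ref{constraints}.

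Our main results give a positive answer to the question when
\begin{equation}\label{range}
n\geq5,\qquad |\Theta|<(n-4)\frac\pi2 .
\end{equation}
In Section \ref{sec;rational} we show that for \emph{every rational} $\alpha\in(0,1/100]$ there is a solution in $B_1$, analytic away from the origin, with
\[
u\in C^{1,\alpha}(\overline B_1),\qquad u\notin C^{1,\beta}(B_r)\text{ for all }\beta>\alpha\text{ and }r>0,
\]
see Theorem \ref{mainrat}. In Section \ref{sec;real} we obtain for \emph{every real} $\alpha\in(0,1/100]$ a solution on a bounded connected open set $\Omega$ with
\[
u\in C^{1,\alpha}(\overline\Omega),\qquad u\notin C^{1,\beta}_{\mathrm{loc}}(\Omega)\text{ for all }\beta>\alpha,
\]
see Theorem \ref{mainreal}. For the same exponents we also find analytic solutions in $B_1$ that are bounded in $C^{1,\alpha}$, and unbounded in $C^{1,\beta}$ near the origin for each $\beta>\alpha$, see Corollary \ref{family}.

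The general scheme is that of \cite{NV,WY13}: one produces an analytic solution $w$ by the Cauchy-Kovalevskaya theorem and rotates its gradient graph, so that it becomes vertical at a point but remains a graph. The idea of using the nonlinearity of $F$ to give a sign to a degenerate part of $D^2w$ is also taken from those papers. Here the rotation is a Legendre transform in two variables $(\xi,\eta)$. When the remaining variables are frozen, $w$ is a saddle function in the plane, which near the $\xi$-axis is modeled on
\[
\xi^m\eta+\tau\,\xi^{m-6}\eta^3+\sigma\,\xi\eta ,\qquad m\text{ odd},\quad \sigma,\tau\geq0.
\]
The inverse of its gradient has exponent $1/m$ if $\sigma=\tau=0$. The second term, although of lower degree, makes the exponent \emph{worse}, namely $1/(m+2)$, whereas the third term removes the singularity. We let $\sigma$ and $\tau$ depend on the frozen variables and vanish together, with $\sqrt\tau$ comparable to $\sigma^\gamma$. The competition between the two terms results in
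\[
\frac1\alpha=m+2-(m-1)\gamma,
\]
and $\gamma$ is at our disposal. The polynomials that realize this model are described in Section \ref{sec;poly}.

Let us be explicit about what is not proved. In Theorem \ref{mainreal} an irrational exponent is the infimum of the rational exponents of infinitely many interior singular points, which accumulate at $\partial\Omega$. We show in Appendix \ref{sec;app} that the exponent at a single point is always rational if $\Gamma_u$ is analytic there. Whether it can be irrational at a singular point of $\Gamma_u$ remains open. We do not treat the dimensions $n=3,4$, nor the conjecture of \cite{WY13} that $C^{1,\alpha}$ solutions in $\R^3$ with $\alpha>1/3$ are analytic. The number $1/100$ has not been optimized.

\par\bigskip
\paragraph{\textit{Notation}}
$B_r(x)$ is the open ball of radius $r$ about $x$, and $B_r=B_r(0)$.\\
The letter $F$ stands for the sum of the arctangents of the eigenvalues of a symmetric matrix $M$ of any size. Being a continuous branch of $\arg\det(I+iM)$, it is real analytic. Its derivative is $(I+M^2)^{-1}$, so it is also Lipschitz and increasing.\\
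We write $[h]_{\alpha;\Omega}=\sup_{x\neq x'\in\Omega}|h(x)-h(x')|/|x-x'|^\alpha$, and $u\in C^{1,\alpha}(\overline\Omega)$ means that $u$ and $Du$ are bounded in $\Omega$ and $[Du]_{\alpha;\Omega}<\infty$.\\
Analytic means real analytic. The positive constants $c,C$ may change from line to line.

\section{Preliminary notions}
\subsection{Viscosity solutions and sharp exponents}
A continuous function $u$ is a viscosity subsolution of \eqref{sle} if $F(D^2\varphi(x_0))\geq\Theta$ whenever $\varphi\in C^2$ and $x_0$ is a local maximum point of $u-\varphi$. Supersolutions are defined with minima and the opposite inequality, and solutions have both properties.
\begin{defn}
Let $u$ be of class $C^1$ near $x_0$. The \emph{sharp exponent} $\alpha_u(x_0)$ is the supremum of the numbers $\beta\in[0,1]$ such that $[Du]_{\beta;B_r(x_0)}<\infty$ for some $r>0$.
\end{defn}

\subsection{The Legendre transform in two variables}
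We write points of $\R^n$ as $z=(y,\zeta)\in\R^2\times\R^{n-2}$. Given a function $w$, we set
\begin{equation}\label{Phi}
\Phi(y,\zeta)=(D_yw(y,\zeta),\zeta).
\end{equation}
The next lemma is a form of the rotation used in \cite{NV,WY13}.
\begin{lemma}\label{legendre}
Let $w$ be an analytic solution of \eqref{sle} in an open set $U$, and let $Z\subset U$ have no accumulation point in $U$. Assume that $\Phi$ is injective in $U$ and that $\det D_y^2w<0$ in $U\setminus Z$. Then $\Phi(U)$ is open, and the function $u$ defined by
\[
u\circ\Phi=w-y\cdot D_yw
\]
is a $C^1$ viscosity solution of \eqref{sle} in $\Phi(U)$, with the same phase. It is analytic outside $\Phi(Z)$, and
\begin{equation}\label{Du}
Du\circ\Phi=(-y,D_\zeta w).
\end{equation}
Moreover, $\Gamma_u$ is an analytic special Lagrangian submanifold.
\end{lemma}
\begin{proof}
By invariance of domain, $\Phi$ is a homeomorphism onto an open set. Outside $Z$ it is a local analytic diffeomorphism, and there \eqref{Du} follows by differentiation. Since $u$ and the right-hand side of \eqref{Du} are continuous, and the points of $Z$ are isolated, $u$ is $C^1$ and \eqref{Du} holds everywhere. In particular, $\Gamma_u\subset\mathbb C^n$ is the image of $\Gamma_w$ under multiplication of the first two coordinates by $-i$, which gives the last assertion.

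At corresponding points outside $Z$ and $\Phi(Z)$ we have
\[
D^2w=M=\begin{pmatrix}P&Q\\Q^T&S\end{pmatrix},\qquad
D^2u=\widetilde M=\begin{pmatrix}-P^{-1}&P^{-1}Q\\Q^TP^{-1}&S-Q^TP^{-1}Q\end{pmatrix},
\]
with $P=D^2_yw$, and
\[
(I+i\widetilde M)\begin{pmatrix}P&Q\\0&I\end{pmatrix}=\begin{pmatrix}-iI&0\\0&I\end{pmatrix}(I+iM).
\]
Taking determinants, we see that $F(\widetilde M)-F(M)\in\pi\mathbb Z$ for any $Q$. By continuity this difference can be computed at $Q=0$. There it vanishes, because $\arctan(-1/\lambda)=\arctan\lambda-\frac\pi2\operatorname{sgn}\lambda$ and the two eigenvalues of $P$ have opposite signs. Hence $u$ is a classical solution outside $\Phi(Z)$.

Finally, suppose that $u-\varphi$ has a local maximum at $x_0\in\Phi(Z)$. After adding $|x-x_0|^4$ to $\varphi$, the maximum is strict. For small $\eps>0$ the function $u-\varphi-\eps x_1$ then has a local maximum at a point $x_\eps\to x_0$, and $x_\eps\neq x_0$ since $D(u-\varphi)(x_0)=0$. Thus $F(D^2\varphi(x_\eps))\geq F(D^2u(x_\eps))=\Theta$, and we let $\eps\to0$. Minima are handled in the same way.
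\end{proof}

\section{A family of saddle polynomials in two variables}\label{sec;poly}
Fix an odd integer $m\geq99$ and a set $J$ of $(m-7)/2$ consecutive integers that contains $-22,\dots,22$. For $\tau\in[0,1]$ we define
\begin{equation}\label{f}
f(\xi,\eta;\tau)=\xi\eta\,(\xi^6+\eta^6+\tau\eta^2)\prod_{j\in J}(\xi^2+100^j\eta^2).
\end{equation}
This is a combination, with nonnegative coefficients, of monomials $\xi^a\eta^b$ where $a,b\leq m$ are odd and $a+b\in\{m-3,m+1\}$. The only term that is linear in $\eta$ is $\xi^m\eta$, and the coefficient of $\xi^{m-6}\eta^3$ is $\tau$. The geometric spacing of the factors makes $f$ a saddle function, uniformly in $\tau$.

\begin{prop}\label{saddle}
There exist $\theta\in(0,1)$ and $C>0$, depending only on $m$, such that the following hold whenever $\tau\in[0,1]$ and $0<r:=\sqrt{\xi^2+\eta^2}\leq1$:
\begin{itemize}
\item[(i)] $C^{-1}r^{m-1}\leq f_{\xi\eta}\leq Cr^{m-5}$;
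\item[(ii)] $|f_{\xi\xi}|\leq Cf_{\xi\eta}$, $\ |\eta f_{\eta\eta}|\leq Crf_{\xi\eta}$ and $|f_{\eta\eta}|\leq C(1+\sqrt\tau\,r^{-2})f_{\xi\eta}$;
\item[(iii)] $|f_{\xi\xi}f_{\eta\eta}|\leq\theta f_{\xi\eta}^2$.
\end{itemize}
\end{prop}
\begin{proof}
By parity and continuity we may assume $\xi,\eta>0$. It is convenient to use probabilistic language. Choose a term of the expansion of $f$ at random, with probability proportional to its value at $(\xi,\eta)$, and call $(a,b)$ its exponents. Then
\begin{equation}\label{moments}
\xi^2f_{\xi\xi}=f\,\E[a(a-1)],\qquad \eta^2f_{\eta\eta}=f\,\E[b(b-1)],\qquad \xi\eta f_{\xi\eta}=f\,\E[ab],
\end{equation}
and $1\leq\E[ab]\leq m^2$. The choice amounts to picking one summand from each factor of \eqref{f}, independently. Let $\chi_j$ be the indicator of picking $100^j\eta^2$ in the $j$-th factor of the product. This event has probability
\[
p_j=\frac{o_j}{1+o_j},\qquad o_j=100^j\frac{\eta^2}{\xi^2}.
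\]
Let $I_1,I_2,I_3$ be the indicators of picking $\xi^6$, $\eta^6$, $\tau\eta^2$, with probabilities $q_1,q_2,q_3$. Then
\[
a=1+2\sum_j(1-\chi_j)+6I_1,\qquad b=1+2\sum_j\chi_j+6I_2+2I_3 .
\]

By \eqref{moments}, $f_{\xi\eta}$ is comparable to $f/(\xi\eta)$, hence to $r^{m-7}(r^6+\tau\eta^2)$. This proves (i). Moreover
\[
\frac{f_{\xi\xi}}{f_{\xi\eta}}\leq m\frac\eta\xi\,\E[a-1],\qquad \frac{f_{\eta\eta}}{f_{\xi\eta}}\leq m\frac\xi\eta\,\E[b-1].
\]
We have $1-p_j,\,q_1\leq C\xi^2/r^2$ and $p_j,\,q_2\leq C\eta^2/r^2$, while
\[
q_3=\frac{\tau\eta^2}{\xi^6+\eta^6+\tau\eta^2}\leq\frac{\sqrt\tau\,\eta}{2\sqrt{\xi^6+\eta^6}}\leq C\frac{\sqrt\tau\,\eta}{r^3}.
\]
Together with $\E[b-1]\leq m$, these bounds give (ii).

We turn to (iii). Set $\mu=\E[a]$ and $\nu=\E[b]$, so that $\mu+\nu\geq m-3\geq96$. We claim that
\begin{equation}\label{dispersion}
\frac{\Var a}{\mu}+\frac{\Var b}{\nu}\leq\frac{49}{50}.
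\end{equation}
We have $4p_j(1-p_j)\leq\min\{1,4o_j,4/o_j\}$, and at most one $o_j$ lies in $[1/10,10)$. Summing two geometric series,
\[
V:=4\sum_jp_j(1-p_j)\leq1+2\cdot\frac4{10}\cdot\frac{100}{99}\leq2 .
\]
The variables $6I_1$ and $6I_2+2I_3$ take values in $[0,6]$, so their variances are at most $9$. By independence, $\Var a\leq11$ and $\Var b\leq11$. If $\mu,\nu\geq20$, the left-hand side of \eqref{dispersion} is therefore at most $\frac{11}{20}+\frac{11}{48}<\frac{49}{50}$.

Suppose that $\nu<20$, so that $\mu>76$. Then $\eta^2/\xi^2\leq10^{-2}$, since otherwise $p_j\geq1/2$ for $j=1,\dots,22$ and $\nu\geq23$. In particular $q_2\leq10^{-6}$. As $I_2$ and $I_3$ have nonpositive covariance,
\[
\Var b\leq V+36q_2+4q_3(1-q_3).
\]
With $h(p)=4p(1-p)-\frac53p=\frac73p-4p^2$, this gives
\[
\Var b-\frac56\nu\leq-\frac56+\sum_jh(p_j)+h(q_3)+36q_2 .
\]
Now $h\leq\frac{49}{144}$, $h(p_j)\leq\frac73o_j$, and $h(p_j)\leq0$ if $o_j\geq\frac75$. Among the indices with $o_j<\frac75$, we use the first bound for the largest one and the second bound for the others. We find
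\[
\Var b-\frac56\nu\leq-\frac56+2\cdot\frac{49}{144}+\frac73\cdot\frac75\cdot\frac1{99}+36\cdot10^{-6}<0 .
\]
So the left-hand side of \eqref{dispersion} is at most $\frac{11}{76}+\frac56<\frac{49}{50}$. If $\mu<20$, the same computation applies to $a$, with $p_j,o_j,q_2$ replaced by $1-p_j,1/o_j,q_1$ and without the terms in $q_3$. The claim is proved.

The variable $a/\mu-b/\nu$ has mean zero. By the Cauchy-Schwarz inequality and \eqref{dispersion},
\[
\E\Big[\Big(\frac a\mu-\frac b\nu\Big)^2\Big]\leq\Big(\frac{\sqrt{\Var a}}\mu+\frac{\sqrt{\Var b}}\nu\Big)^2\leq\frac{49}{50}\Big(\frac1\mu+\frac1\nu\Big),
\]
that is,
\begin{equation}\label{tangential}
\frac{\E[a(a-1)]}{\mu^2}+\frac{\E[b(b-1)]}{\nu^2}-\frac{2\E[ab]}{\mu\nu}\leq-\frac1{50}\Big(\frac1\mu+\frac1\nu\Big).
\end{equation}
We multiply by $\mu\nu/2$ and use the arithmetic-geometric mean inequality to get
\[
\sqrt{\E[a(a-1)]\,\E[b(b-1)]}\leq\E[ab]-\frac{\mu+\nu}{100}\leq\Big(1-\frac1{2m^2}\Big)\E[ab].
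\]
In view of \eqref{moments}, this is (iii).
\end{proof}
\begin{rem}
The left-hand side of \eqref{tangential} equals $D^2f(v,v)/f$, where $v=(\xi/\mu,-\eta/\nu)$ is tangent to the level curve of $f$. Thus the saddle property comes from the convexity of the superlevel sets of $f$ in the first quadrant.
\end{rem}

\section{Isolated singularities with rational exponents}\label{sec;rational}
The goal of this section is the following result.
\begin{thm}\label{mainrat}
Assume \eqref{range}, and let $\alpha\in(0,1/100]$ be rational. Then \eqref{sle} has a viscosity solution $u\in C^{1,\alpha}(\overline B_1)$ which is analytic in $B_1\setminus\{0\}$ and satisfies $\alpha_u(0)=\alpha$. Its gradient graph is an analytic special Lagrangian submanifold.
\end{thm}
We carry out the construction along a whole segment, as this will be needed in Section \ref{sec;real}.

\subsection{The Cauchy problem}\label{sec;cauchy}
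We use the variables $z=(y,s,t)\in\R^2\times\R^{n-3}\times\R$, with $s=(s_1,s')$ and $\zeta=(s,t)$. Let $\vartheta=\Theta/(n-4)\in(-\pi/2,\pi/2)$ and $G(\lambda)=-\log\cos\lambda$, so that $G''=1+(G')^2$. Consider the function
\[
w_*(y,s)=(1+y_1)G(s_1)-(1+y_2)G(s_2)+\frac{\tan\vartheta}2\sum_{j=3}^{n-3}s_j^2 ,
\]
which is affine in $y$. Its Hessian is block diagonal. The block $M$ of the variables $(y_1,s_1)$ satisfies
\[
\det(I+iM)=G''(s_1)\big(1+i(1+y_1)\big),
\]
and $|F(M)|<\pi$, so $F(M)=\arctan(1+y_1)$. The block of $(y_2,s_2)$ is treated similarly. It follows that, for small $y$, the function
\begin{equation}\label{H}
H(y):=\tan\big(\Theta-F(D^2w_*)\big)=\tan\big(\vartheta-\arctan(1+y_1)+\arctan(1+y_2)\big)
\end{equation}
does not depend on $s$. It is constant on the line spanned by $e=(1,1)$, and
\[
D^2H(0)e=\frac1{2\cos^2\vartheta}(1,-1)\neq0 .
\]
Hence the form $D^2H(0)$ is nondegenerate and indefinite, and $e$ is a null vector. Let $e'$ be the null vector with $e\cdot D^2H(0)e'=2$, and define linear coordinates by $y=\xi e+\eta e'$. In these coordinates
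\begin{equation}\label{Hprop}
H_{\xi\xi}=O(|\eta|),\qquad H_{\xi\eta}(0)=2,\qquad H_{\eta\eta}(0)=0,
\end{equation}
and $r=\sqrt{\xi^2+\eta^2}$ is comparable to $|y|$.

Let $\mathcal I\subset(-1,1)$ be an open interval, and let $\sigma_0:\mathcal I\to[0,\eps_0]$ and $\tau:\mathcal I\to[0,1]$ be analytic functions. The constant $\eps_0=\eps_0(n,\Theta)>0$ is fixed in the next lemma. With $f$ as in \eqref{f}, we set
\[
\sigma(s)=\sigma_0(s_1)+|s'|^4,\qquad g(y,s)=f(\xi,\eta;\tau(s_1))+\sigma(s)\,\xi\eta .
\]
For $p\in\mathcal I$, we denote by $z_p$ the point with $s_1=p$ and all other coordinates zero.

\begin{lemma}\label{CK}
If $\eps_0$ is small enough, the problem
\begin{equation}\label{cauchy}
F(D^2w)=\Theta,\qquad w|_{t=0}=w_*+g,\qquad w_t|_{t=0}=0
\end{equation}
has an analytic solution in a union of balls centered at the points $z_p$, $p\in\mathcal I$. This solution is even in $t$, and
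\begin{equation}\label{wtt}
w_{tt}|_{t=0}=\tan\big(\Theta-F(D^2w_*+D^2g)\big).
\end{equation}
\end{lemma}
\begin{proof}
On $\{t=0\}$ the mixed second derivatives involving $t$ vanish, and the equation reads $\arctan w_{tt}=\Theta-F(D^2w_*+D^2g)$. At $z_p$ we have $D^2g=\sigma_0(p)D^2(\xi\eta)$, so the right-hand side is $\vartheta+O(\eps_0)$. For small $\eps_0$ it lies in $(-\pi/2,\pi/2)$, which leads to \eqref{wtt}. The derivative of $F$ with respect to the last diagonal entry is positive. By the implicit function theorem, the equation therefore expresses $w_{tt}$ as an analytic function of the other second derivatives. The Cauchy-Kovalevskaya theorem gives a unique analytic solution in a ball about $z_p$, which is even in $t$ by uniqueness. If two such balls meet, their intersection is convex and meets $\{t=0\}$, so the local solutions agree there.
\end{proof}

\subsection{Hessian estimates near a degenerate point}\label{sec;hessian}
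Assume now that $\tau$ and $\sigma_0$ vanish at some $p\in\mathcal I$, with exact orders $2k$ and $2l$ respectively, and that
\begin{equation}\label{gamma}
0<\gamma:=\frac k{2l}\leq\frac2{m-1}.
\end{equation}
We define
\begin{equation}\label{L}
L:=m+2-(m-1)\gamma\in[m,m+2).
\end{equation}
Every rational number in $[m,m+2)$ arises in this way from some positive integers $k,l$. Condition \eqref{gamma} implies $l\geq2$, so that near $z_p$
\begin{equation}\label{hyp}
|D\sigma|+|D^2\sigma|\leq C\sigma^{1/2},\qquad C^{-1}\sigma_0^\gamma\leq\sqrt\tau\leq C\sigma_0^\gamma .
\end{equation}
The degeneracy of $D_y^2w$ is measured by
\[
d:=f_{\xi\eta}+\sigma+t^2 .
\]
Near $z_p$ we have $d\geq cr^{m-1}$ by Proposition \ref{saddle}(i), and $d$ vanishes only at $z_p$.

\begin{lemma}\label{hessian}
In a neighborhood of $z_p$,
\begin{equation}\label{det}
w_{\xi\eta}\geq\frac d2,\qquad w_{\xi\eta}^2-w_{\xi\xi}w_{\eta\eta}\geq cd^2,
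\end{equation}
and, at the points where $y\neq0$,
\begin{equation}\label{inverse}
\|(D_y^2w)^{-1}\|\leq C|y|^{1-L}.
\end{equation}
\end{lemma}
\begin{proof}
Since $D^2g$ vanishes at $z_p$, we deduce from \eqref{H}, \eqref{wtt} and the fundamental theorem of calculus that
\[
w_{tt}|_{t=0}=H(y)+\sum_{i,j}K_{ij}(y,s)\,g_{ij}(y,s).
\]
Here the $K_{ij}$ are analytic near $z_p$, and the $g_{ij}$ are the second derivatives of $g$ in $(y,s)$. The polynomial $f$ vanishes to order $m-3$ at $y=0$. So the functions $g_{ij}$ and their derivatives in $y$ of order at most two are bounded by
\[
C\big(r^{m-7}+\sigma+|D\sigma|+|D^2\sigma|\big)\leq Cd^{1/2},
\]
where we used \eqref{hyp} and $m-7\geq(m-1)/2$. As $w$ is even in $t$, we have
\[
w=w_*+g+\frac{t^2}2\,w_{tt}|_{t=0}+t^4R
\]
with $R$ analytic. Recalling that $w_*$ is affine in $y$ and that $t^2\leq d$, we obtain
\[
D_y^2w=D_y^2g+t^2\Big(\frac12D^2H+O(d^{1/2})\Big).
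\]
By \eqref{Hprop}, this means that as $z\to z_p$
\begin{equation}\label{entries}
w_{\xi\eta}=(1+o(1))\,d,\qquad w_{\xi\xi}=f_{\xi\xi}+t^2\,O(|\eta|+d^{1/2}),\qquad w_{\eta\eta}=f_{\eta\eta}+o(1)\,t^2 .
\end{equation}

The only delicate point is that $f_{\eta\eta}$ can be much larger than $d$. By Proposition \ref{saddle}(i) we have $f_{\xi\eta}^{1/4}\leq Cr^2$, and then (ii) gives $|f_{\eta\eta}|\leq Cr^{-2}f_{\xi\eta}\leq Cd^{3/4}$. Using (ii) once more,
\[
(|\eta|+d^{1/2})|f_{\eta\eta}|\leq C(r+d^{1/4})\,d=o(d),\qquad |f_{\xi\xi}|\leq Cd .
\]
These bounds are trivial when $y=0$. Inserting them in \eqref{entries} and using (iii), we find
\[
|w_{\xi\xi}w_{\eta\eta}|\leq|f_{\xi\xi}f_{\eta\eta}|+o(d^2)\leq(\theta+o(1))\,d^2 .
\]
Since $\theta<1$, this proves \eqref{det}.

By \eqref{hyp} we have $\sqrt\tau\leq Cd^\gamma$. Thus \eqref{entries} and (ii) give $\|D_y^2w\|\leq Cd\,(1+d^\gamma r^{-2})$. Dividing by the determinant,
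\[
\|(D_y^2w)^{-1}\|\leq C\big(d^{-1}+d^{\gamma-1}r^{-2}\big)\leq C\big(r^{1-m}+r^{-(m-1)(1-\gamma)-2}\big).
\]
The last exponent equals $1-L$, and $L\geq m$, so \eqref{inverse} follows.
\end{proof}
\begin{rem}
The purpose of $w_*$ is to create the term $t^2$ in $w_{\xi\eta}$. The particular choice of $G$ makes $H$ independent of $s$, and this keeps the error in $w_{\xi\xi}$ small enough to be multiplied by $f_{\eta\eta}$. The variables $s_1,s_2$, together with $y$ and $t$, account for the restriction $n\geq5$.
\end{rem}

The next lemma is an elementary variant of the univalence theorem of D. Gale and H. Nikaid\^o \cite{GN}.
\begin{lemma}\label{injective}
The map $\Phi$ in \eqref{Phi} is injective in a neighborhood of $z_p$.
\end{lemma}
\begin{proof}
Write $z_p=(0,\zeta_p)$, and fix $\delta>0$ such that \eqref{det} holds when $|\xi|,|\eta|,|\zeta-\zeta_p|\leq\delta$. Since $d>0$ for $y\neq0$, the function $w_\eta$ is strictly increasing in $\xi$ on this set. Let $c_0=w_\eta(z_p)$. By continuity there is $\delta'\in(0,\delta)$ such that
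\[
w_\eta(-\delta,\eta,\zeta)<c_0-\delta',\qquad w_\eta(\delta,\eta,\zeta)>c_0+\delta'\qquad\text{for }|\eta|,|\zeta-\zeta_p|<\delta' .
\]
Freeze such a $\zeta$, and let $|c_1-c_0|<\delta'$. In the rectangle $\{|\xi|<\delta,\ |\eta|<\delta'\}$, the level set $\{w_\eta=c_1\}$ is the graph of a continuous function $\xi=\psi(\eta)$ over the whole interval $(-\delta',\delta')$. For $\eta\neq0$ this function is analytic, and
\[
\frac{\mathrm d}{\mathrm d\eta}\,w_\xi(\psi(\eta),\eta,\zeta)=\frac{w_{\xi\eta}^2-w_{\xi\xi}w_{\eta\eta}}{w_{\xi\eta}}>0 .
\]
Hence $w_\xi$ is injective on the level set. It follows that $\Phi$ is injective on the neighborhood of $z_p$ defined by $|\xi|<\delta$ and $|\eta|,|\zeta-\zeta_p|,|w_\eta-c_0|<\delta'$.
\end{proof}

\subsection{Computation of the sharp exponent}
By Lemmas \ref{hessian} and \ref{injective}, we can apply Lemma \ref{legendre} in a small ball about $z_p$, with $Z=\{z_p\}$. This yields a viscosity solution $u$ near $x_p:=\Phi(z_p)$.
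\begin{prop}\label{exponent}
The function $u$ is $C^{1,1/L}$ in a ball about $x_p$, and $\alpha_u(x_p)=1/L$.
\end{prop}
\begin{proof}
We regard $y$ as a function of $x=\Phi(y,\zeta)$ on a small ball about $x_p$. It is continuous, and away from $x_p$ it is analytic with $|D_xy|\leq C\|(D_y^2w)^{-1}\|$. By \eqref{inverse}, the map $x\mapsto|y|^{L-1}y$ has bounded derivative in the punctured ball, so it is Lipschitz in the ball. The standard inequality
\[
\big||y|^{L-1}y-|y'|^{L-1}y'\big|\geq c\,|y-y'|^L
\]
shows that $y$ is H\"older continuous with exponent $1/L$. By \eqref{Du}, the same is true of $Du$.

To see that the exponent is sharp, we freeze $t=0$, $s'=0$ and a value $s_1\neq p$ close to $p$. Define $\rho>0$ by $\rho^{m-1}=\sigma_0(s_1)$. By \eqref{hyp} and \eqref{gamma},
\begin{equation}\label{taurho}
\sqrt\tau\geq c\rho^{(m-1)\gamma}\geq c\rho^2 .
\end{equation}
On this slice $g$ is a polynomial in $(\xi,\eta)$ with nonnegative coefficients, and
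\[
g_\xi(\rho,0)=0,\qquad g_\eta(\rho,0)=\rho^m+\sigma_0\rho=2\rho^m .
\]
On the other hand, $g_\eta(\rho/2,0)<2\rho^m$ and $g_\eta(\rho/2,\eta)\geq3\tau(\rho/2)^{m-6}\eta^2$. So there is $\eta_*$ with
\[
g_\eta(\rho/2,\eta_*)=2\rho^m,\qquad 0<\eta_*\leq C\frac{\rho^3}{\sqrt\tau}\leq C\rho .
\]
In the first quadrant we have $0\leq\xi g_\xi\leq mg\leq m\eta g_\eta$, term by term. Therefore, by \eqref{taurho} and \eqref{L},
\[
0\leq g_\xi(\rho/2,\eta_*)\leq4m\,\eta_*\rho^{m-1}\leq C\frac{\rho^{m+2}}{\sqrt\tau}\leq C\rho^L .
\]
Let $x,x'$ be the images under $\Phi$ of the points $(\rho,0)$ and $(\rho/2,\eta_*)$ of the slice. Since $D_yw_*$ does not depend on $y$, the computation above and \eqref{Du} give
\begin{equation}\label{pairs}
|x-x'|\leq C\rho^L,\qquad |Du(x)-Du(x')|\geq c\rho .
\end{equation}
As $s_1\to p$ we have $\rho\to0$ and $x,x'\to x_p$. Thus $\alpha_u(x_p)\leq1/L$.
\end{proof}

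\begin{proof}[Proof of Theorem \ref{mainrat}]
Let $L=1/\alpha\geq100$, and let $m\geq99$ be the odd integer with $m\leq L<m+2$. Choose positive integers $k,l$ satisfying \eqref{gamma} and \eqref{L}. We take $\mathcal I=(-1,1)$, $p=0$ and
\[
\sigma_0(s_1)=\eps_0s_1^{2l},\qquad \tau(s_1)=s_1^{2k}.
\]
Then $x_p=0$. By Lemma \ref{legendre} and Proposition \ref{exponent}, $u$ has all the required properties in some ball $B_{r_0}$. The function $r_0^{-2}u(r_0x)$ has them in $B_1$.
\end{proof}

\section{Solutions with arbitrary real exponents}\label{sec;real}
The functions $\sigma_0$ and $\tau$ may have infinitely many zeros, with independent orders. This allows us to pass from rational to real exponents.
\begin{thm}\label{mainreal}
Assume \eqref{range}, and let $\alpha\in(0,1/100]$ be a real number. Then there are a bounded connected open set $\Omega\subset\R^n$ and a viscosity solution $u\in C^{1,\alpha}(\overline\Omega)$ of \eqref{sle} such that $u\notin C^{1,\beta}_{\mathrm{loc}}(\Omega)$ for every $\beta>\alpha$. The solution is analytic outside a discrete subset of $\Omega$, and its gradient graph is an analytic special Lagrangian submanifold.
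\end{thm}
\begin{proof}
Let $m\geq99$ be the odd integer with $m<1/\alpha\leq m+2$. Choose rational numbers $L_j\in[m,1/\alpha)$ converging to $1/\alpha$, and positive integers $k_j,l_j$ related to $L_j$ by \eqref{gamma} and \eqref{L}. By the Weierstrass product theorem there are entire functions $h_1,h_2$, real on the real axis, whose zeros are exactly the positive integers $j$, with multiplicities $l_j$ and $k_j$ respectively. On $\mathcal I=(0,1)$ we set
\[
\sigma_0=\eps_0\frac{h_1^2}{1+h_1^2},\qquad \tau=\frac{h_2^2}{1+h_2^2},
\]
where $h_1,h_2$ are evaluated at $s_1/(1-s_1)$. These functions vanish only at $p_j=j/(j+1)$, with orders $2l_j$ and $2k_j$. Let $w$ be given by Lemma \ref{CK}.

Each $z_p$, $p\in\mathcal I$, is the center of a ball $U_p\subset\{0<s_1<1\}$ in which $\Phi$ is injective and $\det D_y^2w<0$, except at the center when $p$ is one of the $p_j$. For $p=p_j$ this follows from Lemmas \ref{hessian} and \ref{injective}. For the other values of $p$ it follows from the inverse function theorem, since $D^2_yw(z_p)=\sigma_0(p)D^2_y(\xi\eta)$. Let $U=\bigcup_pU_p$. The slices of the balls $U_p$ at a fixed $\zeta$ are concentric discs, so any two points of $U$ with the same $\zeta$ lie in a common ball. Hence $\Phi$ is injective in $U$.

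Lemma \ref{legendre}, with $Z=\{z_{p_j}\}$, now gives a viscosity solution $u$ in $\Phi(U)$. By Proposition \ref{exponent},
\[
\alpha_u(x_{p_j})=\frac1{L_j}>\alpha,\qquad \frac1{L_j}\to\alpha,
\]
and $u$ is analytic near all other points. So for each $p\in\mathcal I$ we can choose $r_p\in(0,1)$ with
\[
B_{3r_p}(x_p)\subset\Phi(U),\qquad [Du]_{\alpha;B_{3r_p}(x_p)}\leq1,
\]
where $x_p=\Phi(z_p)$. We take $\Omega=\bigcup_pB_{r_p}(x_p)$. From the Cauchy data and \eqref{Du},
\[
x_p=(G(p),0,p,0,\dots,0),\qquad u(x_p)=G(p),\qquad Du(x_p)=(0,0,\tan p,0,\dots,0).
\]
Thus $\Omega$ is bounded and connected, $u$ and $Du$ are bounded in $\Omega$, and $|Du(x_p)-Du(x_q)|\leq C|x_p-x_q|$. As $\Omega$ contains all the points $x_{p_j}$, the function $u$ is not in $C^{1,\beta}_{\mathrm{loc}}(\Omega)$ for any $\beta>\alpha$.

It remains to bound $[Du]_{\alpha;\Omega}$. Let $x\in B_{r_p}(x_p)$ and $x'\in B_{r_q}(x_q)$, with $r_q\leq r_p$. If $|x-x'|<2r_p$, both points lie in $B_{3r_p}(x_p)$ and $|Du(x)-Du(x')|\leq|x-x'|^\alpha$. Otherwise $|x_p-x_q|\leq2|x-x'|$, and
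\[
|Du(x)-Du(x')|\leq2r_p^\alpha+C|x_p-x_q|\leq C|x-x'|^\alpha .\qedhere
\]
\end{proof}

Every real exponent in our range is also seen at one interior point of a fixed ball, provided one considers a family of smooth solutions. Families that break a priori estimates were obtained in \cite{WY13} from the singular solutions with exponents \eqref{odd}.
\begin{cor}\label{family}
Assume \eqref{range}, and let $\alpha\in(0,1/100]$ be a real number. Then there are analytic solutions $u_\eps$ of \eqref{sle} in $B_1$, defined for small $\eps>0$ and bounded in $C^{1,\alpha}(\overline B_1)$, such that
\[
\lim_{\eps\to0}\,[Du_\eps]_{\beta;B_r}=\infty\qquad\text{for all }\beta>\alpha\text{ and }r\in(0,1).
\]
\end{cor}
\begin{proof}
Let $L=1/\alpha$, let $m$ be the odd integer with $m\leq L<m+2$, and define the real number $\gamma\in(0,2/(m-1)]$ by \eqref{L}. We solve \eqref{cauchy} with $\sigma_0$ and $\tau$ constant. Treating these two constants as additional variables in the Cauchy-Kovalevskaya theorem, we get a solution that is jointly analytic in $(z,\sigma_0,\tau)$ near the origin. Let $w_\eps$ and $\Phi_\eps$ correspond to $\sigma_0=\eps$ and $\tau=\eps^{2\gamma}$, where $\eps\geq0$.

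Condition \eqref{hyp} holds uniformly in $\eps$. The functions $K_{ij}$ and $R$ in the proof of Lemma \ref{hessian} have uniformly bounded derivatives, and $d\to0$ as $(z,\eps)\to0$. The proofs of Lemmas \ref{hessian} and \ref{injective} therefore give a closed ball $\overline B$ about the origin on which, for all small $\eps\geq0$, the map $\Phi_\eps$ is injective and \eqref{det}, \eqref{inverse} hold with uniform constants. We have $\Phi_\eps(0)=0$ and $\Phi_\eps\to\Phi_0$ uniformly. So $\Phi_\eps(\partial B)$ avoids a fixed ball $B_{r_0}$ for small $\eps$, and the open set $\Phi_\eps(B)$ contains $B_{r_0}$.

For $\eps>0$ we have $d\geq\eps$, and Lemma \ref{legendre} with $Z=\emptyset$ gives analytic solutions $u_\eps$ in $B_{r_0}$. The first part of the proof of Proposition \ref{exponent} bounds them in $C^{1,\alpha}(\overline B_{r_0})$. The second part, applied on the slice $\zeta=0$ with $\rho^{m-1}=\eps$, gives points $x,x'\to0$ satisfying \eqref{pairs}. Hence $[Du_\eps]_{\beta;B_r}\geq c\rho^{1-L\beta}\to\infty$ for $r<r_0$, and we conclude by scaling.
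\end{proof}

\appendix
\section{Sharp exponents of functions with analytic gradient graph}\label{sec;app}
We record here the restrictions mentioned in the introduction. They do not use the equation. They show that, among solutions with analytic gradient graph, Theorem \ref{mainrat} cannot hold for an irrational $\alpha$, and that two vertical directions are needed to leave the list \eqref{odd}.
\begin{prop}\label{constraints}
Let $u$ be $C^1$ near $x_0$, and let $\Gamma_u$ be an analytic submanifold near $(x_0,Du(x_0))$. Let $\kappa$ be the dimension of the kernel of the projection of the tangent space at that point onto the $x$ variables. If $\kappa\geq1$, then $\alpha_u(x_0)$ is a rational number in $(0,1/3]$. If $\kappa=1$, it is the reciprocal of an odd integer.
\end{prop}
\begin{proof}
We may assume $x_0=0$. Take an analytic curve $(x(\lambda),Du(x(\lambda)))$ in $\Gamma_u$ through the given point, with nonzero vertical velocity at $\lambda=0$. Then $|x(\lambda)-x(-\lambda)|\leq C|\lambda|^3$, while the two gradients differ by at least $c|\lambda|$. Hence $\alpha_u(0)\leq1/3$.

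For rationality we use the following fact, see \cite{Miller} and \cite[Section 4]{DM}. If $\omega:A\times(0,1)\to(0,\infty)$ is globally subanalytic, there is a finite set $E\subset\mathbb Q$ such that, for each $r\in A$, the ratio $\omega(r,\delta)/\delta^{q}$ has a finite positive limit as $\delta\to0$ for some $q=q(r)\in E$. This applies, for small $r$, to
\[
\omega(r,\delta)=\max\{|Du(x)-Du(x')|:\ x,x'\in\overline B_r,\ |x-x'|\leq\delta\}.
\]
We have $q(r)>0$ because $Du$ is continuous, and $[Du]_{\beta;B_r}<\infty$ exactly when $\beta\leq q(r)$. The function $q$ is monotone and takes finitely many values, so $\alpha_u(0)=q(r)\in E$ for small $r$.

Suppose now that $\kappa=1$. After a rotation of the coordinates, $\bar x=(x_2,\dots,x_n)$ and one further function $\lambda$ form an analytic chart of $\Gamma_u$ centered at the given point. Write $x_1=h(\lambda,\bar x)$. Since $\Gamma_u$ is a graph, $h$ is strictly monotone in $\lambda$. Therefore $h(\cdot,0)$ vanishes at $0$ to a finite odd order $j\geq3$. Along the curve $\bar x=0$ the gradient has nonzero velocity, so $\alpha_u(0)\leq1/j$. Conversely, $|\partial_\lambda^jh|\geq c$ near the origin. Taking the $j$-th finite difference with step $(\lambda'-\lambda)/j$ and using monotonicity, we find
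\[
|h(\lambda,\bar x)-h(\lambda',\bar x)|\geq c|\lambda-\lambda'|^j .
\]
As $h$ is Lipschitz in $\bar x$, it follows that $\lambda$, and hence $Du$, is a $C^{0,1/j}$ function of $x$.
\end{proof}

\end{document}
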